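\documentclass[10pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb,titlesec}
\usepackage[colorlinks,unicode]{hyperref}

\newcommand{\bb}{\medbreak}
\newcommand{\nt}{\noindent}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\uH}{\underline{H}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uc}{\underline{c}}
\newcommand{\define}[1]{\textbf{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\titleformat{\section}{\centering\normalfont\fontsize{10}{15}\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{1em}{}{}
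\titlespacing{\subsection}{0pt}{5pt}{10pt}

\title{Braided Cherednik algebras and mystic coinvariants\\ without cocycle twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bazlov and Jones-Healey used Drinfeld twists to embed the negative braided Cherednik algebra of a mystic reflection group in a rational Cherednik algebra. We give a short direct proof of their theorem, with the same formulas and for all parameters. We let the braided algebra act on a free module of rank one over the rational algebra, built from a Clifford algebra; the only relations that need work reduce to four sign checks. The effect of the map on characters of type $B_n$ can be read off the construction. We also give a short proof of their analogue of Chevalley's theorem for mystic reflection groups, which needs Chevalley's theorem only for the symmetric group.
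\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about replacing commuting variables by anticommuting ones in the representation theory of the complex reflection groups $G(m,p,n)$ with $m$ even. The replacement turns $G(m,p,n)$ into the mystic reflection group $W=\mu(G(m,p,n))$ of \cite{BB09,KKZ}, and the rational Cherednik algebra of \cite{EG} into the negative braided Cherednik algebra $\uH$ of \cite{BB09}. Bazlov and Jones-Healey \cite[Theorem 4.2]{BJ} proved that $\uH$ embeds in a rational Cherednik algebra $H$ by explicit formulas, and that the embedding is an isomorphism if $\frac mp$ is even. Our main purpose is to give a simpler proof of this result, which is Theorem~\ref{thm:embedding} below.\bb

\nt The proof in \cite{BJ}, the only earlier one known to us, composes two maps. The first is the isomorphism of Bazlov, Berenstein, Jones-Healey and McGaw \cite[Theorem 5.2]{BBJM} between $\uH$ and a cocycle twist of a rational Cherednik algebra. To construct it, one derives a presentation of $W$ from that of the Tits group, and then verifies the braid relations and the relations of $\uH$ for the twisted product. The second map comes from a theorem of Kulish and Mudrov \cite{KM} on twists by adjoint actions, and has to be evaluated on the generators.\bb

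\nt We use neither map. Let $\Cl$ be the Clifford algebra on generators $\xi_1,\dots,\xi_n$. In Section~\ref{sec:embedding} we let the generators of $\uH$ act on $H\otimes\Cl$ by
$$
x_i\otimes\xi_i,\qquad y_i\otimes\xi_i,\qquad g\otimes\bar g,
$$
where $\bar g$ permutes the $\xi_i$ in the way that the monomial matrix $g$ permutes the coordinate axes. These operators preserve a free right $H$-submodule of rank one, and so they define elements of $H$. The group relations and the anticommutation relations hold at sight, and the remaining relations follow from the four-column table in Lemma~\ref{lem:sums}. The one outside result that we need is the PBW theorem for $H$. The formula $\chi_{(\lambda,\mu)}\mapsto\chi_{(\lambda,\mu^*)}$ of \cite[Proposition 3.2]{BJ}, for the induced permutation of the characters of $B_n$, then takes a few lines.\bb

\nt Clifford algebras have appeared in this subject before. A cocycle twist can be realised inside a tensor product with a twisted group algebra, see \cite[Lemma 3.6]{BB12} and \cite{Davies}. Closest to our argument is \cite[Remark 4.7]{BBJM}, which observes that the calculations of that paper amount to embedding $\uH$ in $H\otimes\Cl$. There the group is mapped into $H\otimes\Cl$, and the braid relations must be checked. What we change is to let the group act on $\Cl$ by automorphisms, as it does in the Sergeev algebra \cite{Sergeev} and in the double affine Hecke--Clifford algebras of Wang \cite{Wang}, and to pass to a submodule of rank one, which also removes the need for \cite{KM}. The resulting elements $x_it_{i-1}\cdots t_1$ have the shape of the Jordan--Wigner transformation \cite{JW}. On the group algebra, the embedding is the map $J_1$ of Bazlov and Berenstein \cite{BB14}, as noted in \cite{BJ}.\bb

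\nt The other principal result of \cite{BJ}, Theorem 5.4 there, says that the noncommutative coinvariant algebra of $W$ is the regular representation of $W$. Its proof uses \cite[Theorem 5.2]{BBJM}, the behaviour of induced modules and of traces under twists, the description of the $W$-invariants in \cite{BB14}, and Chevalley's theorem for $G(m,p,n)$. In Section~\ref{sec:coinvariants}, which is independent of Section~\ref{sec:embedding}, we deduce it from Chevalley's theorem for the symmetric group. We follow the route from $\Sn_n$ through $G(m,1,n)$ to a subgroup of index $p$ that is familiar in the commutative case, see for example \cite{Stembridge}. The point is that no sign ever has to be computed along this route.

\section{Reflection groups and Cherednik algebras}

\subsection{Complex and mystic reflection groups.}
Throughout, $m$ is even, $p$ divides $m$, and $C_k\subset\Cc^\times$ is the group of $k$th roots of unity. Let $V$ be a complex vector space with basis $x_1,\dots,x_n$, and let $y_1,\dots,y_n$ be the dual basis of $V^*$. A monomial matrix $g$ determines a permutation $\bar g\in\Sn_n$ by $g(x_i)\in\Cc x_{\bar g(i)}$; then also $g(y_i)\in\Cc y_{\bar g(i)}$.

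\begin{definition}
The group $G(m,1,n)$ consists of the monomial matrices with non-zero entries in $C_m$. Its subgroup $G(m,p,n)$ is cut out by requiring the product of these entries to lie in $C_{m/p}$. The \define{mystic reflection group} is
$$
W=\mu(G(m,p,n))=\{g\in G(m,1,n)\mid \det g\in C_{m/p}\}.
$$
\end{definition}

\nt Thus $W$ has index $p$ in $G(m,1,n)$, and $W=G(m,p,n)$ if $\frac mp$ is even. The diagonal matrices in $W$ form a group denoted $T(m,p,n)$.\bb

\nt Let $t_i^{(\zeta)}$ multiply $x_i$ by $\zeta$ and fix the other basis vectors. Put $t_i=t_i^{(-1)}$ and $T=\langle t_1,\dots,t_n\rangle$. For $i\ne j$ and $\epsilon\in C_m$, let $s_{ij}^{(\epsilon)}$ send $x_i\mapsto\epsilon^{-1}x_j$, $x_j\mapsto\epsilon x_i$ and fix the other basis vectors. We have
\begin{equation}\label{eq:sigma}
\sigma_{ij}^{(\epsilon)}:=s_{ij}^{(\epsilon)}t_j\in W,\qquad s_{ij}^{(\epsilon)}t_it_j=s_{ij}^{(-\epsilon)}.
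\end{equation}
We abbreviate $s_i=s_{i,i+1}^{(1)}$, $\bar s_i=s_{i,i+1}^{(-1)}$ and $\sigma_i=\sigma_{i,i+1}^{(1)}$; the bar in $\bar s_i$ follows \cite{BJ} and does not indicate a permutation. The $\sigma_i$ lift the simple transpositions, so together with $T(m,p,n)$ they generate $W$.

\subsection{Rational and braided Cherednik algebras.}
We take the presentations from \cite[Definition 4.1]{BJ}, writing $\kappa\in\Cc$ for the parameter called $t$ there. In both of them $i\neq j$, sums over $\epsilon$ run over $C_m$, and group elements multiply as in the group.

\begin{definition}
Let $c_1$ and $c_\zeta$, $\zeta\in C_{m/p}\setminus\{1\}$, be complex numbers. The \define{rational Cherednik algebra} $H_{\kappa,c}(G(m,p,n))$ has generators $x_i$, $y_i$ and $g\in G(m,p,n)$, and relations
\begin{gather*}
x_ix_j=x_jx_i,\qquad y_iy_j=y_jy_i,\qquad gx_i=g(x_i)g,\qquad gy_i=g(y_i)g,\\
y_ix_j-x_jy_i=c_1\sum_\epsilon\epsilon s_{ij}^{(\epsilon)},\qquad
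y_ix_i-x_iy_i=\kappa-c_1\sum_{j\ne i}\sum_\epsilon s_{ij}^{(\epsilon)}-\sum_{\zeta\in C_{m/p}\setminus\{1\}}c_\zeta t_i^{(\zeta)}.
\end{gather*}
Given numbers $\uc_1$, $\uc_\zeta$ indexed in the same way, the \define{negative braided Cherednik algebra} $\uH_{\kappa,\uc}(W)$ has generators $\ux_i$, $\uy_i$ and $g\in W$, and relations
\begin{gather}
\ux_i\ux_j=-\ux_j\ux_i,\qquad \uy_i\uy_j=-\uy_j\uy_i,\qquad g\ux_i=g(\ux_i)g,\qquad g\uy_i=g(\uy_i)g,\label{eq:easy}\\
\uy_i\ux_j+\ux_j\uy_i=\uc_1\sum_\epsilon\epsilon\sigma_{ij}^{(\epsilon)},\qquad
\uy_i\ux_i-\ux_i\uy_i=\kappa+\uc_1\sum_{j\ne i}\sum_\epsilon\sigma_{ij}^{(\epsilon)}+\sum_{\zeta\in C_{m/p}\setminus\{1\}}\uc_\zeta t_i^{(\zeta)}.\label{eq:cross}
\end{gather}
Here $W$ acts on the $\ux_i$, $\uy_i$ as it does on the $x_i$, $y_i$.
\end{definition}

\nt For $\alpha\in\mathbb Z_{\ge0}^n$ we write $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$, and likewise for the other generators. The PBW theorem of Etingof and Ginzburg reads as follows.

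\begin{theorem}[\cite{EG}, Theorem 1.3]\label{thm:pbw}
For all $\kappa$ and $c$, the elements $x^\alpha gy^\beta$ with $\alpha,\beta\in\mathbb Z_{\ge0}^n$ and $g\in G(m,p,n)$ form a basis of $H_{\kappa,c}(G(m,p,n))$.
\end{theorem}

\section{Embeddings of braided Cherednik algebras}\label{sec:embedding}

\subsection{The embedding theorem.}
Put $p'=p$ if $\frac mp$ is even, and $p'=\frac p2$ if $\frac mp$ is odd. Then $-1\in C_{m/p'}$, so the group $G=G(m,p',n)$ contains both $W$ and $T$. Given $\uc$, define
$$
c_1=-\uc_1,\qquad
c_\zeta=\begin{cases}-\uc_\zeta&\text{if }\zeta\in C_{m/p}\setminus\{1\},\\ 0&\text{if }\zeta\in C_{m/p'}\setminus C_{m/p},\end{cases}
$$
and write $\uH=\uH_{\kappa,\uc}(W)$, $H=H_{\kappa,c}(G)$.

\begin{theorem}[\cite{BJ}, Theorem 4.2]\label{thm:embedding}
Let $n\ge2$. For all $\kappa$ and $\uc$ there is an injective algebra homomorphism $\Phi\colon\uH\to H$ with
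$$
\Phi(\ux_i)=x_it_{i-1}\cdots t_1,\qquad
\Phi(\uy_i)=y_it_{i-1}\cdots t_1,\qquad
\Phi(\sigma_i)=\tfrac12(s_i+\bar s_i+\sigma_i-\sigma_i^{-1}),
$$
and $\Phi(t)=t$ for $t\in T(m,p,n)$. If $\frac mp$ is even, then $\Phi$ is an isomorphism.
\end{theorem}

\nt The proof is given in Section~\ref{sec:proof}, after one construction and one lemma.

\subsection{A free module of rank one.}
Let $\Cl$ be the algebra generated by $\xi_1,\dots,\xi_n$ with $\xi_i^2=1$ and $\xi_i\xi_j=-\xi_j\xi_i$ for $i\ne j$. The group $\Sn_n$ acts on it by automorphisms, $w(\xi_i)=\xi_{w(i)}$. For $I\subseteq\{1,\dots,n\}$, let $\xi_I$ be the product of the $\xi_i$, $i\in I$, in increasing order. These products form a basis of $\Cl$, and
\begin{equation}\label{eq:clifford}
\xi_i\xi_I=(-1)^{|\{k\in I\,:\,k<i\}|}\,\xi_{I\triangle\{i\}},\qquad w(\xi_I)=\sgn(w,I)\,\xi_{w(I)},
\end{equation}
where $\triangle$ is the symmetric difference and the second formula defines the sign $\sgn(w,I)=\pm1$.\bb

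\nt The same subsets label the orthogonal idempotents
$$
e_I=\prod_{i\in I}\frac{1-t_i}2\,\prod_{i\notin I}\frac{1+t_i}2\in\Cc T,\qquad \sum_Ie_I=1.
$$
We have $t_ie_I=-e_I$ for $i\in I$ and $t_ie_I=e_I$ for $i\notin I$. The relations of $H$ give
\begin{equation}\label{eq:idempotents}
x_ie_I=e_{I\triangle\{i\}}x_i,\qquad y_ie_I=e_{I\triangle\{i\}}y_i,\qquad ge_I=e_{\bar g(I)}g\quad(g\in G).
\end{equation}
View $H\otimes\Cl$ as a right $H$-module through the first factor, and consider the submodule
$$
M=\bigoplus_I e_IH\otimes\xi_I.
$$
Since $H=\bigoplus_Ie_IH$, the linear map $\pi\colon h\otimes\xi_I\mapsto h$ is an isomorphism of right $H$-modules from $M$ to $H$. Endomorphisms of the right module $H$ are left multiplications, so we obtain an algebra isomorphism
\begin{equation}\label{eq:end}
\End_H(M)\xrightarrow{\ \sim\ }H,\qquad F\mapsto\pi F\Big(\sum_Ie_I\otimes\xi_I\Big).
\end{equation}
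Now define operators on $H\otimes\Cl$ by
$$
X_i=x_i\otimes\xi_i,\qquad Y_i=y_i\otimes\xi_i,\qquad \widehat g=g\otimes\bar g\quad(g\in G).
$$
Here elements of $H$ and of $\Cl$ act by left multiplication, and $\bar g$ acts as an automorphism of $\Cl$. These operators commute with the right action of $H$. Comparing \eqref{eq:clifford} with \eqref{eq:idempotents} shows that they preserve $M$, so we regard them as elements of $\End_H(M)$.

\subsection{Sums of mystic reflections.}
For $i\ne j$, put $P_{ij}=\sum_\epsilon s_{ij}^{(\epsilon)}$ and $Q_{ij}=\sum_\epsilon\epsilon s_{ij}^{(\epsilon)}$.

\begin{lemma}\label{lem:sums}
As operators on $M$,
$$
\sum_\epsilon\widehat\sigma_{ij}^{(\epsilon)}=P_{ij}\otimes1,\qquad
\sum_\epsilon\epsilon\,\widehat\sigma_{ij}^{(\epsilon)}=-Q_{ij}\otimes\xi_i\xi_j.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:sigma}, the left-hand sides are $(P_{ij}\otimes1)\tau$ and $(Q_{ij}\otimes1)\tau$, where $\tau$ is the operator $t_j\otimes(i\,j)$ on $H\otimes\Cl$. The space $M$ is spanned by vectors $v=e_Ih\otimes\eta\omega$, where $\eta$ is as in the table below and $\omega=\xi_{I\setminus\{i,j\}}$. The transposition $(i\,j)$ fixes $\omega$, and $t_j$ multiplies $e_Ih$ by $-1$ if $j\in I$ and by $1$ otherwise. Hence $\tau v=e_Ih\otimes\eta'\omega$, with $\eta'$ as follows:
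$$
\begin{array}{c|cc|cc}
I\cap\{i,j\}&\varnothing&\{i,j\}&\{i\}&\{j\}\\ \hline
\eta&1&\xi_i\xi_j&\xi_i&\xi_j\\
\eta'&1&-\xi_j\xi_i&\xi_j&-\xi_i
\end{array}
$$
Also, \eqref{eq:sigma} and $-1\in C_m$ imply $P_{ij}t_it_j=P_{ij}$ and $Q_{ij}t_it_j=-Q_{ij}$.\bb

\nt In the first two cases $\eta'=\eta$, which gives the first identity on $v$. Moreover $t_it_je_I=e_I$, so $Q_{ij}e_I=0$ and both sides of the second identity vanish on $v$.\bb

\nt In the last two cases $\eta'=-\xi_i\xi_j\eta$, which gives the second identity on $v$. Moreover $t_it_je_I=-e_I$, so $P_{ij}e_I=0$ and both sides of the first identity vanish on $v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:embedding}.}\label{sec:proof}
We first check that $X_i$, $Y_i$ and $\widehat g$ satisfy the relations of $\uH$. The map $g\mapsto\widehat g$ is multiplicative. The relations \eqref{eq:easy} follow from the corresponding relations of $H$, because the $\xi_i$ anticommute and $\bar g\circ\xi_i=\xi_{\bar g(i)}\circ\bar g$ as operators on $\Cl$. For $i\ne j$, Lemma~\ref{lem:sums} and the choice of $c$ give
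\begin{align*}
Y_iX_j+X_jY_i&=(y_ix_j-x_jy_i)\otimes\xi_i\xi_j=c_1Q_{ij}\otimes\xi_i\xi_j=\uc_1\sum_\epsilon\epsilon\,\widehat\sigma_{ij}^{(\epsilon)},\\
Y_iX_i-X_iY_i&=(y_ix_i-x_iy_i)\otimes1=\kappa+\uc_1\sum_{j\ne i}\sum_\epsilon\widehat\sigma_{ij}^{(\epsilon)}+\sum_{\zeta\in C_{m/p}\setminus\{1\}}\uc_\zeta\,\widehat t_i^{\,(\zeta)},
\end{align*}
which are the relations \eqref{eq:cross}. We therefore have a homomorphism $\Phi\colon\uH\to\End_H(M)\cong H$.\bb

\nt Next we read off its values from \eqref{eq:end} and \eqref{eq:clifford}. We get
$$
\Phi(\ux_i)=x_i\sum_I(-1)^{|\{k\in I\,:\,k<i\}|}e_I=x_it_{i-1}\cdots t_1,
$$
and similarly for $\uy_i$. For any $g\in G$, the element of $H$ corresponding to $\widehat g$ is
\begin{equation}\label{eq:J}
J(g)=g\theta_g,\qquad\text{where }\theta_g=\sum_I\sgn(\bar g,I)e_I\in\Cc T.
\end{equation}
So $J$ is an algebra endomorphism of $\Cc G$ which fixes the diagonal matrices and agrees with $\Phi$ on $W$. For $g=\sigma_i$, the sign in \eqref{eq:J} is $-1$ exactly when $I$ contains both $i$ and $i+1$. Hence
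$$
\Phi(\sigma_i)=\sigma_i\big(1-\tfrac12(1-t_i)(1-t_{i+1})\big)
=\tfrac12\sigma_i(1+t_i+t_{i+1}-t_it_{i+1})
=\tfrac12(\sigma_i+\bar s_i+s_i-\sigma_i^{-1}),
$$
where the last step uses $\sigma_i=s_it_{i+1}$.\bb

\nt Finally, $J$ fixes $\theta_g$ and $\theta_g^2=1$, so $J^2(g)=g\theta_g^2=g$ and $J$ is bijective. The relations of $\uH$ let us reorder any word in the generators, modulo words with fewer letters $\ux_i$, $\uy_i$. So the elements $\ux^\alpha g\uy^\beta$, $g\in W$, span $\uH$. Elements of $T$ commute with the $x_i$ and $y_i$ up to sign, and therefore
$$
\Phi(\ux^\alpha g\uy^\beta)=\pm\,x^\alpha\,\big(u_\alpha J(g)u_\beta\big)\,y^\beta,\qquad\text{where }u_\alpha=\prod_i(t_{i-1}\cdots t_1)^{\alpha_i}\in T.
$$
For fixed $\alpha$ and $\beta$, the elements $u_\alpha J(g)u_\beta$ with $g\in G$ form a basis of $\Cc G$. By Theorem~\ref{thm:pbw}, $\Phi$ thus takes our spanning family to a linearly independent family, so $\Phi$ is injective. If $\frac mp$ is even, then $W=G$ and that family is a basis of $H$, so $\Phi$ is bijective.\qed

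\begin{remark}
The last paragraph also shows that the $\ux^\alpha g\uy^\beta$ form a basis of $\uH$. This is the PBW theorem of \cite[Theorem 0.2]{BB09}, which we did not assume.
\end{remark}

\subsection{Irreducible characters of \texorpdfstring{$B_n$}{Bn}.}
Take $m=2$ and $p=1$, so that $W=G=B_n$ and $\Phi$ restricts to the automorphism $J$ of $\Cc B_n$. Let $\lambda\vdash a$ and $\mu\vdash b$ with $a+b=n$. Let $B_a\times B_b$ act on the outer tensor product $S^\lambda\boxtimes S^\mu$ of Specht modules, with $t_i$ acting by $1$ for $i\le a$ and by $-1$ for $i>a$. The irreducible character $\chi_{(\lambda,\mu)}$ is afforded by the induced $B_n$-module $L$, see \cite[Section 5.5]{GP}. We write $\mu^*$ for the conjugate partition.

\begin{cor}[\cite{BJ}, Proposition 3.2]
$\chi_{(\lambda,\mu)}\circ J=\chi_{(\lambda,\mu^*)}$.
\end{cor}

\begin{proof}
We have $L=\bigoplus_{|K|=b}e_KL$, and $e_IL=S^\lambda\boxtimes S^\mu$ for $I=\{a+1,\dots,n\}$. As $J$ fixes $\Cc T$ pointwise, the pullback of $L$ along $J$ has the same summands. The group $B_n$ permutes them transitively, so the pullback is induced from the summand $e_IL$, whose stabiliser is $B_a\times B_b$. By \eqref{eq:J}, the action of $w=(w',w'')\in\Sn_a\times\Sn_b$ on this summand is multiplied by $\sgn(w,I)=\sgn(w'')$, while that of $T$ is unchanged. The claim follows since $\sgn\otimes S^\mu\cong S^{\mu^*}$.
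\end{proof}

\section{Noncommutative coinvariant algebras}\label{sec:coinvariants}

\subsection{Coinvariants of the symmetric group.}
Let $R=\Cc[z_1,\dots,z_n]$, and let $f_1,\dots,f_n\in R$ be the elementary symmetric polynomials, so that $f_n=z_1\cdots z_n$. We use the following classical fact.

\begin{theorem}[\cite{Chevalley}]\label{thm:chevalley}
The algebra $R$ is a free module over the polynomial algebra $\Cc[f_1,\dots,f_n]$, and $R/(f_1,\dots,f_n)$ is the regular representation of $\Sn_n$.
\end{theorem}

\subsection{Coinvariants of a mystic reflection group.}
Let $A=S_{-1}(V)$ be the algebra generated by $x_1,\dots,x_n$ with relations $x_ix_j=-x_jx_i$ for $i\ne j$. It has basis $\{x^\alpha\}$, and $G(m,1,n)$ acts on it by graded algebra automorphisms.

\begin{definition}[\cite{BJ}, Definition 5.3]
The \define{noncommutative coinvariant algebra} of $W$ is $\underline S_W=A/I_W$, where the two-sided ideal $I_W$ is generated by all homogeneous elements of $A^W$ of positive degree.
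\end{definition}

\begin{theorem}[\cite{BJ}, Theorem 5.4]\label{thm:coinvariants}
As a $W$-module, $\underline S_W$ is isomorphic to $\Cc W$.
\end{theorem}

\nt Since $m$ is even, the elements $z_i=x_i^m$ are central in $A$. This identifies $R$ with a central subalgebra of $A$, on which $g\in G(m,1,n)$ acts through the permutation $\bar g$. The span $U$ of the monomials $x^\alpha$ with all $\alpha_i<m$ is stable under $G(m,1,n)$, and multiplication is an isomorphism
\begin{equation}\label{eq:RU}
R\otimes U\xrightarrow{\ \sim\ }A
\end{equation}
both of $R$-modules and of $G(m,1,n)$-modules.

\begin{lemma}\label{lem:wreath}
The quotient $A/(f_1,\dots,f_n)$ is the regular representation of $G(m,1,n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:RU} and Theorem~\ref{thm:chevalley}, the quotient is $\Cc\Sn_n\otimes U$. If $\bar g\ne1$, then $g$ has trace zero on the first factor. If $g=\mathrm{diag}(\epsilon_1,\dots,\epsilon_n)$, its trace is $n!\prod_i(1+\epsilon_i+\dots+\epsilon_i^{m-1})$. This is $n!\,m^n$ for $g=1$ and zero otherwise, so the character is the regular one.
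\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coinvariants}]
Put $r=(x_1\cdots x_n)^{m/p}$. This element commutes with each $x_i$ up to sign, and $r^p=\pm f_n$. It is $W$-invariant because $g(x_1\cdots x_n)=\det(g)\,x_1\cdots x_n$ in $A$.\bb

\nt Let $E=A/(f_1,\dots,f_{n-1})$. By \eqref{eq:RU} and Theorem~\ref{thm:chevalley}, $A$ is free over $\Cc[f_1,\dots,f_n]$, so multiplication by $f_n$ is injective on $E$. Hence right multiplication by $r$ is an injective $W$-module endomorphism of $E$, and each of the $p$ successive quotients in
$$
E\supseteq Er\supseteq\dots\supseteq Er^p=Ef_n
$$
is isomorphic to $E/Er$. On the other hand, $W$ has index $p$ in $G(m,1,n)$, so by Lemma~\ref{lem:wreath} the $W$-module $E/Ef_n$ is a sum of $p$ copies of $\Cc W$. Dividing characters by $p$, we conclude that
$$
A/(f_1,\dots,f_{n-1},r)=E/Er\cong\Cc W.
$$
It remains to identify the graded ideal $(f_1,\dots,f_{n-1},r)$ with $I_W$. Its generators lie in $I_W$. Conversely, the invariants of $E/Er\cong\Cc W$ form a one-dimensional space, which must be the component of degree zero. So every homogeneous $W$-invariant of positive degree in $A$ maps to zero in $E/Er$, and the two ideals are equal.
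\end{proof}

\end{document}
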